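\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{prob}[thm]{Problem}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}\newcommand{\fk}{\mathfrak k}\newcommand{\fm}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}\newcommand{\fs}{\mathfrak s}\newcommand{\fu}{\mathfrak u}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\cH}{\mathcal H}\newcommand{\cJ}{\mathcal J}\newcommand{\cR}{\mathcal R}
\newcommand{\cL}{\mathcal L}\newcommand{\sH}{\mathsf H}
\newcommand{\la}{\langle}\newcommand{\ra}{\rangle}
\DeclareMathOperator{\ad}{ad}\DeclareMathOperator{\Spec}{Spec}

\title{Vacuum representations of Lie algebras\\ with an invariant scalar product}
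\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A skew-symmetric derivation of a real Lie algebra with an invariant scalar
product defines a central extension, and this extension has a canonical lowest
weight module, the vacuum module. We determine when this module is unitary, for
derivations that are diagonalizable or have a spectral gap. The bracket need not
be continuous for the scalar product, and no Cartan subalgebra or growth
condition is assumed.

First, we extend Schue's decomposition of Hilbert--Lie algebras to Lie brackets
defined only on the smooth vectors of a skew-adjoint operator with closed range.
The new summands are the twisted loop algebras over simple Hilbert--Lie algebras.

Second, we show that unitarity of the vacuum module forces this structure. The
module is unitary if and only if the ideal generated by the range of the
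derivation is dense in a sum of an abelian algebra, simple Hilbert--Lie algebras
and twisted Hilbert loop algebras, with periodic flows and integral levels on
the non-abelian summands.
\end{abstract}

\section{Introduction}

By a \emph{metric Lie algebra} we mean a real Lie algebra $\g$ with a positive
definite invariant scalar product. In finite dimensions these are the compact
Lie algebras. Those which are complete are the \emph{Hilbert--Lie algebras}. By
Schue's theorem \cite{Sch60,Sch61} they are orthogonal sums of their center and
of simple ideals, each of which is compact or an algebra $\fu_2(\sH)$ of
skew-adjoint Hilbert--Schmidt operators. Without completeness the class is much
larger. It contains gauge algebras over manifolds of any dimension, Poisson
algebras of compact symplectic manifolds, the Lie algebras of $\mathrm{II}_1$
factors, and free Lie algebras.

A one-parameter group $\alpha_t=e^{tD}$ of isometric automorphisms of $\g$
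defines the cocycle $\omega(x,y)=\la x,Dy\ra$, and hence a double extension of
$\g$ with an invariant Lorentzian form \cite[\S6]{Ne10b}. The basic candidate
for a covariant projective representation of positive energy is the \emph{vacuum
representation}. It is generated by a vector annihilated by all elements of
non-positive frequency. There are three well-known families:
\begin{itemize}
\item the Fock representations, for abelian $\g$;
\item the extremal weight representations of Hilbert--Lie algebras \cite{Ne04},
whose covariance is studied by Neeb and Russo in \cite{NR24};
\item the highest weight representations of loop algebras with compact or
Hilbert--Lie targets \cite{PS86,Ne14}.
\end{itemize}
Our main result, Theorem~\ref{thm:main}, is the converse to these constructions.

\begin{quote}\it
Let $D$ be diagonalizable or have a spectral gap, in the sense of
Definition~\ref{def:PG}. Then $\g$ has a vacuum representation if and only if
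the ideal generated by $D\g$ is dense in an orthogonal sum of an abelian
algebra, simple Hilbert--Lie algebras, and twisted loop algebras over simple
Hilbert--Lie algebras, where the non-abelian summands are periodic and integral.
\end{quote}

\noindent
This covers all circle actions. Thus, among all metric Lie algebras, positivity
of the vacuum singles out the Hilbert--Lie algebras and their loop algebras. The
boundedness of the bracket, the roots and the circle are all consequences of it.

Earlier converse results assume part of this structure. Borcherds'
characterization of generalized Kac--Moody algebras \cite{Bo88} is an algebraic
one for $\Z$-graded Lie algebras with a Cartan subalgebra in degree zero.
Janssens and Neeb \cite{JN24} show that the cocycles of positive energy
representations of gauge groups are localized on one-dimensional orbits. They
treat more general representations, but the Lie algebra is given as an algebra
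of sections. The closest result is Neeb's characterization of locally affine Lie
algebras by the existence of certain integral weights \cite[\S2]{Ne10a}, which
combines with their realization as loop algebras \cite{MY15}. It applies to
locally extended affine Lie algebras \cite{MY06}, so that a splitting Cartan
subalgebra and the integrability of the non-isotropic roots are hypotheses.

Section~\ref{sec:2} introduces the setting and the model algebras.

Section~\ref{sec:3} contains the structure theory. Lemma~\ref{lem:root} produces
an exact $\fsl_2$-triple from any vector $x$ that nearly maximizes
$\|[x,x^*]\|$. From a long root we then obtain either a simple Hilbert--Lie
algebra or a unitary element of the centroid, which becomes the loop variable.
This gives Theorem~\ref{thm:schue}, an extension of Schue's decomposition to
unbounded derivations.

Section~\ref{sec:4} treats representations. Positivity on two-particle vectors
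bounds the bracket on every frequency band (Proposition~\ref{prop:bounds}), so
that $\g$ can be completed and Section~\ref{sec:3} applies.

We do not treat gapless continuous spectrum, where at least one further family
occurs; see Section~\ref{sec:5}. Appendix~\ref{app} answers the related
Problem~6.11 of \cite{Ne10b} on complete Lorentzian Lie algebras.

\section{Flows on metric Lie algebras}\label{sec:2}

In this section we fix the notation, state the two spectral hypotheses, and
describe the algebras occurring in the classification.

\subsection{Preliminaries}

Let $\g$ be a metric Lie algebra and $L=\g_\C$, with $(x+iy)^*=-x+iy$. We extend
the scalar product to a hermitian one, linear in the second argument, and write
$\cH$ for the completion of $L$. The form $B(x,y)=\la x^*,y\ra$ is symmetric,
bilinear and invariant. We have
\begin{gather}
\la[x,y],z\ra=\la y,[x^*,z]\ra,\qquad
\la y,[w,x]\ra=\la[y,x^*],w\ra,\label{eq:inv}\\
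\|[x,y^*]\|^2=\|[x,y]\|^2+\la[x,x^*],[y,y^*]\ra,\label{eq:jac}\\
[x,y^*]=\tfrac14\textstyle\sum_{k=0}^3 i^k\,[x+i^ky,(x+i^ky)^*].\label{eq:pol}
\end{gather}
Here \eqref{eq:jac} follows by evaluating $[\ad x,\ad x^*]=\ad[x,x^*]$ in the
vector $y$.

A \emph{flow} on $\g$ is a strongly continuous one-parameter group
$\alpha_t=e^{tD}=e^{itN}$ of isometric automorphisms. For $C\subseteq\R$, let
$\cH(C)$ be the spectral subspace of the selfadjoint operator $N$, and put
\[L(C)=L\cap\cH(C),\qquad L_\xi=L(\{\xi\}),\qquad L_\pm=L(\pm(0,\infty)).\]
For a finite complex measure $\mu$ on $\R$ we write
$\alpha_\mu=\int\alpha_t\,d\mu(t)$.

\begin{defn}\label{def:PG}
We consider the following two conditions on $(\g,\alpha)$.
\begin{itemize}
\item[(P)] $L$ is spanned by eigenvectors of $N$.
\item[(G)] $\Spec(N)\cap(-\gamma,\gamma)\subseteq\{0\}$ for some $\gamma>0$.
Moreover, all elements of $L$ have compact spectrum, $L$ is invariant under all
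$\alpha_\mu$, and $\sup_t\|[\alpha_tx,y]\|<\infty$ for $x,y\in L$.
\end{itemize}
Put $\delta=0$ in case (P) and $\delta=\gamma/100$ in case (G). A \emph{band} is
a set $I_\xi=[\xi-\delta,\xi+\delta]$, where $\xi\ne0$ in case (P) and
$|\xi|\ge\gamma$ in case (G).
\end{defn}

In both cases \eqref{eq:inv} gives
$[\alpha_\mu x,\alpha_\nu y]=\iint[\alpha_sx,\alpha_ty]\,d\mu(s)\,d\nu(t)$ in
the weak sense, with a bounded integrand. Therefore
$[L(C),L(C')]\subseteq L(C+C')$ for compact sets $C,C'$. The operator $N$ is a
derivation of $L$, and $L=L_-\oplus L_0\oplus L_+$. A partition of unity shows
that $L_-+L_+$ is spanned by the spaces $L(I_\xi)$, and we have
$[L(I_\xi),L(I_\xi)^*]\subseteq L_0$.

The \emph{core} of $\g$ is the ideal generated by $D\g$. Its complexification is
$L_-+[L_+,L_-]+L_+$.

\begin{ex}\label{ex:lcs}
Consider a complete locally convex Lie algebra with a continuous invariant
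scalar product and a continuous, equicontinuous flow. If $N$ has a spectral gap,
then the elements of compact spectrum form a dense subalgebra satisfying (G). If
the flow comes from a torus action, then the finite Fourier sums form a dense
subalgebra satisfying (P).
\end{ex}

\subsection{Standard algebras}

\begin{defn}
A metric Lie algebra with a flow is \emph{elementary} if it is one of the
following.
\begin{itemize}
\item[(A)] A real Hilbert space with the zero bracket and any flow.
\item[(H)] A non-abelian simple Hilbert--Lie algebra $\fk$ with any flow.
\item[(L)] For $\fk$ as in (H), an isometric automorphism $\varphi$ of $\fk$ and
$T>0$, the twisted loop algebra
\[\cL(\fk,\varphi,T)=\{f\in C^\infty(\R,\fk): f(t+T)=\varphi f(t)\},\qquad
\|f\|^2=\frac1T\int_0^T\|f(t)\|^2\,dt,\]
with the translation flow.
\end{itemize}
We call $(\g,\alpha)$ \emph{standard} if there are elementary algebras $\fm_j$,
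the \emph{summands}, and equivariant homomorphisms $q_j\colon\g\to\fm_j$ such
that $(q_j)$ maps $\g$ isometrically onto a dense subspace of the Hilbert direct
sum of the completions of the $\fm_j$.
\end{defn}

\begin{defn}
A \emph{root vector} of frequency $\xi$ is an element $0\ne e\in L_\xi$ whose
\emph{coroot} $h=[e,e^*]$ satisfies $[h,e]=2e$. By \eqref{eq:inv} we then have
$\|h\|^2=2\|e\|^2$. We call $(\g,\alpha)$ \emph{integral} if $\xi\|e\|^2\in\Z$
for all root vectors, and \emph{periodic} if $\alpha_t=\mathrm{id}$ for some
$t>0$.
\end{defn}

\begin{ex}
(a) Let $\g=\fu_2(\sH)$ for a complex Hilbert space $\sH$, and
$N=\ad(\operatorname{diag}(\lambda_j))$. Every root vector satisfies
$\|e\|^2=\frac12\operatorname{tr}h^2\in\Z$, and the matrix units $E_{jk}$ have
norm one. So $\g$ is integral if and only if $\lambda_j-\lambda_k\in\Z$ for all
$j,k$. These are the integral weights of \cite{NR24}.

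(b) Let $\fk$ be compact simple with a long root $\theta$. Then
$\cL(\fk,\mathrm{id},2\pi)$ is integral if and only if the level
$2/\|\theta\|^2$ is an integer.

(c) An algebra of type (L) is periodic if and only if $\varphi$ has finite
order.
\end{ex}

\section{Root vectors and the structure theorem}\label{sec:3}

Throughout this section, $L$ satisfies (P) or (G) and is \emph{locally
complete}. By this we mean that $L$ contains $\cH(I)$ for each band $I$, and
that $L_0$ is a directed union of ideals of $L_0$ which are closed in $\cH$. We
call these spaces $\cH(I)$ and these ideals the \emph{blocks}. The blocks span
$L$. Each block $W$ is invariant under $\alpha$ and $\ad L_0$ and satisfies
$[W,W^*]\subseteq L_0$.

If $W,W'\subseteq L$ are closed in $\cH$, then the bracket is bounded on
$W\times W'$. This follows from \eqref{eq:inv}, the Closed Graph Theorem and the
Uniform Boundedness Principle.

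\subsection{Existence of long roots}

\begin{lem}\label{lem:root}
Let $W\subseteq L$ be closed in $\cH$ and $\alpha$-invariant, with
$\{0\}\ne[W,W^*]\subseteq L_0$ and $[[W,W^*],W]\subseteq W$. Then $W$ contains a
root vector $e$ whose coroot $h$ satisfies $\{x\in W:[h,x]=2x\}=\C e$.
\end{lem}

\begin{proof}
Let $M$ be the supremum of $\|[x,x^*]\|$ over the unit vectors of $W$. It is
finite, and it is positive by \eqref{eq:pol}. Put $\theta=24/25$.

Suppose that $b=[x_0,x_0^*]$ for a unit vector $x_0\in W$ and that
$\|b\|^2>\theta M^2$. The operator $A=\ad b|_W$ is bounded and selfadjoint, and
$\la x,Ax\ra=\la[x,x^*],b\ra$. We claim that its spectral subspace $W_b$ for
$(\theta M^2,\infty)$ is one-dimensional. It is non-zero because
$\la x_0,Ax_0\ra=\|b\|^2$. Every unit vector $x\in W_b$ satisfies
\[\|[x,x^*]-b\|^2\le 2M^2-2\theta M^2=\tfrac2{25}M^2.\]
Suppose that $x,y\in W_b$ are orthonormal. The vectors $u_k=(x+i^ky)/\sqrt2$
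have norm one, and $[x,y^*]=\frac12\sum_k i^k([u_k,u_k^*]-b)$. Hence
$\|[x,y^*]\|^2\le\frac8{25}M^2$. But \eqref{eq:jac} gives
\[\|[x,y^*]\|^2\ge\la[x,x^*],[y,y^*]\ra
\ge\big(\theta-\tfrac{\sqrt2}5\big)M^2>\tfrac12M^2.\]
This contradiction proves the claim.

Now choose $x_0$ with $\|b\|^2>\sqrt\theta M^2$, and let $u$ be a unit vector
spanning $W_b$. Since $A$ commutes with $\alpha$, the vector $u$ is an
eigenvector of $N$. We have $[b,u]=\lambda u$ with $\lambda\ge\|b\|^2$, and
hence $[b,u^*]=-\lambda u^*$. So $b'=[u,u^*]$ commutes with $b$, and $\ad b'$
preserves $W_b$. By \eqref{eq:inv} this means that $[b',u]=\|b'\|^2u$.

From $M\|b'\|\ge\la b',b\ra=\lambda$ we get $\|b'\|^2>\theta M^2$. So the claim
also applies to $b'$, and $\|b'\|^2$ is a simple eigenvalue of $\ad b'|_W$. Take
$e=\sqrt2\,u/\|b'\|$.
\end{proof}

\begin{lem}\label{lem:int}
If $h$ is the coroot of a root vector $e$, then $L$ is a sum of
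finite-dimensional modules of $\operatorname{span}\{e,h,e^*\}\cong\fsl_2(\C)$.
In particular, $\ad h$ is diagonalizable with integer eigenvalues.
\end{lem}

\begin{proof}
Put $E=\ad e$, $F=\ad e^*$, $H=\ad h$ and $Q=4FE+H^2+2H$. Then
\[F^nE^n=r_0\cdots r_{n-1},\qquad 4r_k=Q-(H+2k)(H+2k+2).\]
Let $W$ be a block invariant under $Q$. On $W$ the operators $H$ and $Q$ are
bounded, selfadjoint and commute. Thus $r_n\le-1$ for large $n$, and then
$0\le F^{n+1}E^{n+1}\le-F^nE^n\le0$. Hence $E^nW=\{0\}$.

This applies to all blocks $\cH(I)$, and to all blocks if $e\in L_0$. If
$e\notin L_0$, then $EL_0$ lies in some $\cH(I)$. So $E$ is locally nilpotent,
and the same holds for $F$. The locally nilpotent operators $E$, $F$ and
$e^EFe^{-E}$ span the image of $\fsl_2(\C)$. By the Poincar\'e--Birkhoff--Witt
(PBW) Theorem, every vector generates a finite-dimensional submodule.
\end{proof}

\begin{lem}\label{lem:long}
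Let $R$ be an ideal of $L$ containing an $\ad L_0$-invariant subspace as in
Lemma~\ref{lem:root}. Then $R$ contains a root vector $e$, with coroot $h$, such
that the eigenspaces $L^{(j)}=\ker(\ad h-j)$ have the following properties.
\begin{itemize}
\item[\rm(a)] $L=\bigoplus_{|j|\le2}L^{(j)}$.
\item[\rm(b)] $L^{(2)}$ has a basis $(e_\xi)_{\xi\in S}$ of root vectors
$e_\xi\in L_\xi$ with coroot $h$. Each band contains at most one point of $S$.
\item[\rm(c)] The eigenvectors of $N$ in $L^{(1)}$ span a dense subspace of
$L^{(1)}$. Each of their eigenvalues is the frequency of a root vector $e'$ with
$\|e'\|^2/\|e\|^2\in\{1,2,3,4\}$.
\end{itemize}
\end{lem}

We call a root vector with these properties \emph{long}.

\begin{proof}
Call a sequence $e_1,\dots,e_n$ of root vectors in $R$ with commuting coroots
$h_i$ a \emph{chain} if
\begin{itemize}
\item[(i)] $\C e_i$ is invariant under the centralizer of $h_1,\dots,h_i$ in
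$L_0$, and
\item[(ii)] $\la h_i,h_{i+1}\ra\ne0$ and $\|h_{i+1}\|^2\le\frac12\|h_i\|^2$ for
$i<n$.
\end{itemize}
Lemma~\ref{lem:root} provides a chain of length one.

In a chain, $e_j$ is an eigenvector of $\ad h_i$ by (i). The eigenvalue is
$2\la h_i,h_j\ra/\|h_j\|^2$ by \eqref{eq:inv}, and it is an integer by
Lemma~\ref{lem:int}. Hence $\sum_i\Z h_i$ is discrete and invariant under the
reflections defined by the $h_j$. The orbits of the $h_i$ under these
reflections form a finite, possibly non-reduced, root system, which is
irreducible by (ii). Squared lengths in such a system differ by a factor of at
most $4$, so $n\le3$.

Take a chain of maximal length, and put $e=e_n$ and $h=h_n$. Let $W\ne\{0\}$ be
a joint eigenspace of the $\ad h_i$ in a block, on which $\ad h$ has the value
$m\ge1$. Then $\la[x,x^*],h\ra=m\|x\|^2$ on $W$. The space $[W,W^*]$ centralizes
all $h_i$, so it preserves $W$. Lemma~\ref{lem:root} thus gives a root vector
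$e'\in W\subseteq[h,L]\subseteq R$, with coroot $h'$, such that
$e_1,\dots,e_n,e'$ satisfies (i). Therefore
\[m=\frac{2\la h,h'\ra}{\|h'\|^2}\qquad\text{and}\qquad
m':=\frac{2\la h,h'\ra}{\|h\|^2}\]
are positive integers, with $mm'\le4$ and $\|h'\|^2=\frac{m'}m\|h\|^2$.

Suppose that $m\ge2$. Then $m'=1$ would give a longer chain, so $m=m'=2$. This
implies $h'=h$, and hence $W=\C e'$. The eigenvalue of $\ad h_i$ on $W$ is then
$2\la h_i,h\ra/\|h\|^2$, so each block contains at most one such $W$. This
proves (a) and (b).

For $m=1$, the argument producing $e'$ also applies to each non-zero eigenspace
of $N$ in $W$, and to the continuous subspace of $N$ in $W$ if it is non-zero.
The latter contains no root vector, so it vanishes. This proves (c).
\end{proof}

\subsection{The ideal generated by a long root vector}

An element $v$ of a complex Lie algebra $\fa$ is \emph{extremal} if
$[v,[v,\fa]]\subseteq\C v$. A Lie algebra generated by finitely many extremal
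elements is finite-dimensional \cite[Thm.~4.1]{CSUW01}; this theorem rests on
work of Zelmanov and Kostrikin. The spanning argument in the next proof is also
adapted from \cite{CSUW01}.

\begin{lem}\label{lem:ext}
Let $\fa$ be the complexification of a metric Lie algebra $\fa_\R$, let
$0\ne e\in\fa$, and put $h=[e,e^*]$. Suppose that
$\fa=\bigoplus_{|j|\le2}\fa^{(j)}$ is the eigenspace decomposition of $\ad h$,
that $\fa^{(2)}=\C e$, and that $e$ generates $\fa$ as an ideal. Then the
bracket is bounded, and the completion of $\fa_\R$ is a simple Hilbert--Lie
algebra.
\end{lem}

\begin{proof}
Let $\mathcal E$ be the set of all $v\in\fa$ with
\[[v,[v,x]]=-2\|e\|^{-2}B(v,x)\,v\qquad\text{for all }x\in\fa.\]
It contains $e$, and it is invariant under $*$ and under the group $\Gamma$ of
automorphisms preserving $B$. For $x\in\fa^{(j)}$ with $j\ne0$, the polynomial
curve $s\mapsto\exp(s\ad x)e$ lies in $\Gamma e$. Also
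$[\fa^{(0)},e]\subseteq\C e$. So the span of $\Gamma e$ contains $[\fa,e]$.
Being $\Gamma$-invariant, it is an ideal. Thus $\mathcal E$ spans $\fa$.

Any two elements of $\fa_\R$ therefore lie in a finite-dimensional $*$-invariant
subalgebra $\fs$ generated by elements of $\mathcal E$. It is reductive, with
compact real form $\fs\cap\fa_\R$. Let $v\in\mathcal E\cap\fs$ with
$\|v\|=\|e\|$. Inserting for $x$ the components of $v^*$ in the center and in
the simple ideals of $\fs$, we see that $v$ lies in a single simple ideal. So
$\fs$ is semisimple, and each of its simple ideals contains such a $v$.

The element $h_v=[v,v^*]$ satisfies $[h_v,v]=2v$. By $\fsl_2$-theory its
$2$-eigenspace lies in $[v,[v,\fs]]=\C v$. Hence $h_v$ is a coroot for any
$*$-invariant Cartan subalgebra containing it, and $\|h_v\|^2=2\|e\|^2$. It
follows that all coroots of $\fs$ have squared length at least $\frac23\|e\|^2$,
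so all roots have norm at most $\sqrt6/\|e\|$. Every element of a compact Lie
algebra lies in a Cartan subalgebra. We conclude that
\[\|[x,y]\|\le\sqrt6\,\|e\|^{-1}\|x\|\|y\|\qquad\text{for }x,y\in\fa_\R.\]

In the completion, the $2$-eigenspace of $\ad h$ is still $\C e$. So $e$ lies in
the complexification of any given closed ideal or of its orthogonal complement.
Since $e$ generates $\fa$, the completion is simple.
\end{proof}

Recovering a loop algebra from its centroid is a familiar algebraic technique
\cite{ABFP08}. In the next proof the centroid is constructed from the scalar
product.

\begin{prop}\label{prop:ideal}
Let $e$ be a long root vector for which $S$ is closed and discrete. Let $J$ be
the ideal generated by $e$, and let $P$ be the orthogonal projection onto its
closure $\cJ$. Then $\cJ$ can be identified, compatibly with $*$ and the flow,
with the completion of $\fm_\C$ for an algebra $\fm$ of type {\rm(H)} or
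{\rm(L)}, in such a way that $P\colon L\to\fm_\C$ is a homomorphism. Moreover,
$L\cap\cJ$ is an ideal of $L$.
\end{prop}

\begin{proof}
We have $J=\sum_{j\ne0}\big(L^{(j)}+[L^{(j)},L^{(-j)}]\big)$. So $J$ is perfect,
invariant under $*$ and $\alpha$, and generated by $e$ as an ideal of itself. If
$|S|=1$, then Lemma~\ref{lem:ext} embeds $J$ densely into $\fm_\C$ with $\fm$ of
type (H). In Steps 1--3 we assume that $|S|\ge2$.

\smallskip\noindent{\bf Step 1: The space $L^{(2)}$.}
For $\xi,\eta\in S$, the vector $[e_\xi,[e_\xi,e_\eta^*]]\in L^{(2)}$ is
non-zero by $\fsl_2$-theory. Hence $2\xi-\eta\in S$. If $\xi_0<\xi_0+\sigma$ are
consecutive points of $S$, it follows that $S=\xi_0+\sigma\Z$.

Put $a=e_{\xi_0}$ and $b=e_{\xi_0+\sigma}$. By Lemma~\ref{lem:long}(a), the
triples $(a^*,-h,a)$ and $(b,h,b^*)$ satisfy the Chevalley--Serre relations of
type $A_1^{(1)}$, and their coroots add up to zero. By
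\cite[Thms.~7.4, 9.11]{Ka90} there is a $*$-homomorphism
\[\Phi\colon\fsl_2(\C)\otimes\C[z,z^{-1}]\to J,\qquad
\Phi(\mathsf e)=a,\quad\Phi(z\mathsf e)=b,\]
where $\mathsf e,\mathsf h,\mathsf f$ is the usual basis and
$(z^n\mathsf e)^*=z^{-n}\mathsf f$. The vectors $v_n=\Phi(z^n\mathsf e)$ are
root vectors of frequency $\xi_0+n\sigma$ with coroot $h$. So they form an
orthogonal basis of $L^{(2)}$ and all have the same norm. For $w\in L^{(0)}$,
the number
\[\la v_m,[w,v_n]\ra=\la[v_m,v_n^*],w\ra=\la\Phi(z^{m-n}\mathsf h),w\ra\]
depends only on $m-n$. Therefore the isometry $Z_0\colon v_n\mapsto v_{n+1}$
commutes with the action of $L^{(0)}$ on $L^{(2)}$.

\smallskip\noindent{\bf Step 2: The centroid.}
By the PBW Theorem,
\[U(L)=U(L^{(0)})+(L^{(-1)}+L^{(-2)})U(L)+U(L)(L^{(1)}+L^{(2)}).\]
The last two summands have vanishing matrix coefficients on $L^{(2)}$. Hence
$\la Z_0x,uZ_0y\ra=\la x,uy\ra$ for $x,y\in L^{(2)}$ and $u\in U(L)$. So
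$Z(\sum u_ix_i)=\sum u_iZ_0x_i$ defines a bijective isometry $Z$ of
$J=U(L)L^{(2)}$. It commutes with $\ad L$, and
$\alpha_tZ=e^{i\sigma t}Z\alpha_t$. For $x,y,v\in J$ we have
\[B(Z[x,y],v)=B(x,Z[y,v])=B([x,y],Zv).\]
As $J$ is perfect, $Z$ is symmetric for $B$. Since $Z$ is also isometric, this
gives $(Zx)^*=Z^{-1}x^*$.

\smallskip\noindent{\bf Step 3: The fiber.}
Put $(x,y)=\sum_{n\in\Z}\la x,Z^ny\ra$ for $x,y\in J$. The sum is finite because
$Z$ shifts spectra by $\sigma$. The trigonometric polynomial
$\sum_ne^{-ins}\la x,Z^nx\ra$ is the density of a spectral measure of $Z$, so
$(x,x)\ge0$. By Step~2 we have $([w,x],y)=(x,[w^*,y])$ and $(x^*,y^*)=(y,x)$.

The radical of this form is thus a $*$-invariant ideal containing $(Z-1)J$. Let
$q\colon J\to\fa$ be the quotient map. Then $\|q(e)\|=\|e\|$ and
$q(L^{(2)})=\C q(e)$. By Lemma~\ref{lem:ext}, $\fa$ is dense in $\fk_\C$ for a
simple Hilbert--Lie algebra $\fk$. For $T=2\pi/\sigma$, the automorphism
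$\alpha_T$ commutes with $Z$ and induces an isometric automorphism $\varphi$ of
$\fk$.

Let $\fm=\cL(\fk,\varphi,T)$ and $(\Psi x)(t)=q(\alpha_tx)$. This function is
smooth because $q$ is bounded on $J\cap\cH(C)$ for compact $C$. So
$\Psi\colon J\to\fm_\C$ is an equivariant $*$-homomorphism. It is isometric
because
\[\|q(\alpha_tx)\|^2=\sum_ne^{-in\sigma t}\la x,Z^nx\ra.\]
The orthogonal complement of $\Psi(J)$ is translation invariant, so its
continuous elements $f$ are dense in it. Since
$(\Psi Zx)(t)=e^{i\sigma t}(\Psi x)(t)$, all Fourier coefficients of the
$T$-periodic function $\la f(t),(\Psi x)(t)\ra$ vanish. Thus $f(t)\perp\fa$ for
all $t$, and $f=0$. Hence $\Psi(J)$ is dense.

\smallskip\noindent{\bf Step 4: The projection.}
In both cases $J$ is now a dense subalgebra of $\fm_\C$, whose bracket we denote
by $[\cdot,\cdot]'$. For $x\in L$, the vector $Px$ has compact spectrum and
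hence lies in $\fm_\C$. For $y,z\in J$ we have
\[\la z,[x,y]\ra=\la[z,y^*],Px\ra=\la z,[Px,y]'\ra,\]
so $[x,y]=[Px,y]'$. For $x'\in L$ it follows that
\[\la z,[x,x']\ra=\la[x^*,z],Px'\ra=\la z,[Px,Px']'\ra.\]
Thus $P$ is a homomorphism. Finally, for $y\in L\cap\cJ$ we obtain
\[\|[x,y]\|^2=\la y,P[x^*,[x,y]]\ra=\|P[x,y]\|^2,\]
so $[x,y]\in\cJ$.
\end{proof}

\subsection{The decomposition}

\begin{prop}\label{prop:dec}
Let $L$ be locally complete, and suppose that $L_0$ is closed in $\cH$ or that
the core is dense. In case {\rm(P)}, suppose in addition that $\g$ is integral
and that, for some constant $k$,
\begin{equation}\label{eq:low}
\|[x,y]\|\le k\,\xi\,\eta^{-1/2}\|x\|\|y\|
\qquad\text{for }x\in L_\xi,\ y\in L_\eta,\ 0<\eta\le\xi.
\end{equation}
Then $(\g,\alpha)$ is standard, and its non-abelian summands arise as in
Proposition~\ref{prop:ideal}.
\end{prop}

\begin{proof}
For every long root vector $e$, the set $S$ is closed and discrete. In case (G)
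this follows from Lemma~\ref{lem:long}(b). In case (P), integrality gives
$S\subseteq\|e\|^{-2}\Z$.

Choose a maximal family of mutually orthogonal ideals $J_i$ generated by long
root vectors, and write $\cH=\cR\oplus\widehat\bigoplus_i\cJ_i$. By
Proposition~\ref{prop:ideal}, it suffices to show that $[L,L]\perp\cR$. Then
$\cR$ provides a summand of type (A).

The space $R=L\cap\cR$ is a $*$-invariant ideal. By maximality and
Lemma~\ref{lem:long},
\begin{equation}\label{eq:rootless}
[x,y^*]=0\quad\text{whenever $x,y\in R$ lie in a common block.}
\end{equation}
Write $R=R_0\oplus R'$ with $R_0=R\cap L_0$ and $R'=R\cap(L_-+L_+)$. The space
$R'$ is invariant under all spectral projections of $N$. By \eqref{eq:inv} and
\eqref{eq:rootless} we have $[L_0,R']=\{0\}$. Hence $[R',R']\perp L_0$, so $R'$
is a subalgebra.

We show that $R'$ is abelian, using the Euclidean algorithm. Let $x,y\in R'$
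each have spectrum in a band, and put $z=[x,y^*]\in R'$. By \eqref{eq:inv},
\eqref{eq:jac} and \eqref{eq:rootless},
\begin{equation}\label{eq:euclid}
\|[x,y]\|^2=\|z\|^2=\la[z,y],x\ra.
\end{equation}

In case (G), let $\Sigma$ be the set of all $(\xi,\eta)$ such that
$[R'\cap\cH(U),R'\cap\cH(V)]\ne\{0\}$ for all neighborhoods $U$ of $\xi$ and $V$
of $\eta$. If $R'$ is not abelian, repeated bisection of spectral intervals
shows that $\Sigma\ne\emptyset$. All coordinates of points of $\Sigma$ have
modulus at least $\gamma$. The set $\Sigma$ is symmetric in the two coordinates.
By \eqref{eq:euclid} it is also invariant under
$(\xi,\eta)\mapsto(\xi,-\eta)$ and $(\xi,\eta)\mapsto(\xi-\eta,\eta)$. These
operations lead from any point to one with a coordinate of modulus less than
$\gamma$. So $\Sigma$ is empty.

In case (P), let $n(\xi,\eta)$ be the norm of the bracket on
$(R\cap L_\xi)\times(R\cap L_\eta)$, for $\xi,\eta>0$. This function is
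symmetric. By \eqref{eq:rootless} and \eqref{eq:euclid} we have $n(\xi,\xi)=0$,
and $n(\xi,\eta)\le n(\xi-\eta,\eta)$ for $\xi>\eta$. Repeated subtraction
either reaches a pair with equal entries, or passes through pairs with
$\eta<\xi<2\eta$ and $\eta\to0$. For the latter pairs, \eqref{eq:low} gives
$n(\xi,\eta)\le2k\sqrt\eta$. So $n=0$, and $R'$ is abelian by
\eqref{eq:euclid}.

Thus $R'$ commutes with $R$. For $x\in R'$ and $y\in L$ we obtain
$\|[x,y]\|^2=\la[x^*,[x,y]],y\ra=0$, so $R'$ is central in $L$. Any
$x\in\cH(I)$ is the sum of its components in $\cR$ and in the $\cJ_i$, and this
sum converges in the block $\cH(I)$. As the $L\cap\cJ_i$ are ideals, we get
$[L_\pm,L]\perp\cR$.

If the core is dense, this implies $\cR\cap\cH(\{0\})=\{0\}$. Hence
$L_0\perp\cR$, and we are done. If $L_0$ is closed, then it is a block. So $R$
is abelian by \eqref{eq:rootless}, and the preceding paragraph applies with $R$
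in place of $R'$ and $L_0$ in place of $\cH(I)$.
\end{proof}

\begin{thm}[Decomposition Theorem]\label{thm:schue}
Let $D$ be a skew-adjoint operator with closed range on a real Hilbert space.
Suppose that its space $\g$ of smooth vectors carries a Lie bracket for which
the scalar product is invariant and $D$ is a derivation. Then $(\g,e^{tD})$ is
standard.
\end{thm}

\begin{proof}
By invariance and the Closed Graph Theorem, the bracket is separately continuous
on the Fr\'echet space $\g$, and hence continuous. Differentiating
$e^{-tD}[e^{tD}x,e^{tD}y]$ shows that $e^{tD}$ is a flow. Since $D$ has closed
range, $N$ has a spectral gap.

By Example~\ref{ex:lcs}, the vectors of compact spectrum form a dense subalgebra
satisfying (G). It is locally complete with $L_0=\cH(\{0\})$, so it is standard
by Proposition~\ref{prop:dec}. The projections onto the summands are continuous
on smooth vectors, so they are homomorphisms on all of $\g$.
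\end{proof}

For $D=0$ this is Schue's decomposition into the center and simple ideals.

\section{Vacuum representations}\label{sec:4}

We now drop local completeness and only assume (P) or (G). We show that a vacuum
representation allows us to complete the core, and then prove the main theorem.

\subsection{The vacuum functional}

Let $\widehat L=L\oplus\C c$ be the central extension with
\[[x,y]^\wedge=[x,y]+B(x,Ny)\,c,\qquad c^*=c.\]
It is the complexification of the extension of $\g$ by
$\omega(x,y)=\la x,Dy\ra$.

\begin{defn}
A \emph{vacuum representation} of $(\g,\alpha)$ is a $*$-representation of
$\widehat L$ on a pre-Hilbert space, with $c=1$, generated by a unit vector
$\Omega$ with $(L_-+L_0)\Omega=\{0\}$.
\end{defn}

Other positive values of $c$ correspond to rescaling the scalar product. The
operators $u\Omega\mapsto\alpha_t(u)\Omega$, $u\in U(\widehat L)$, implement the
flow with non-negative energy.

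\begin{rem}\label{rem:phi}
By the PBW Theorem, there is a unique functional $\phi$ on $U(\widehat L)$ with
$\phi(1)=1$ that vanishes on $L_+U(\widehat L)$ and on
$U(\widehat L)(L_-+L_0+\C(c-1))$. A vacuum representation exists if and only if
$\phi(u^*u)\ge0$ for all $u\in U(L_+)$, and it is then unique. This condition
only involves the core.

Commuting the factors in $L_-+L_0$ to the right expresses $\phi(x_1\cdots x_n)$
as a universal polynomial in numbers $B(y,Nz)$. Here $y$ and $z$ are obtained
from the $x_i$ by brackets and by the projections onto $L_\pm$ and $L_0$.
\end{rem}

\subsection{Positivity bounds the bracket}

\begin{prop}\label{prop:bounds}
There is an absolute constant $k$ with the following property. If $(\g,\alpha)$
has a vacuum representation and $0<\eta\le\xi$, then
\[\|[x,x'^*]\|\le k\sqrt\xi\,\|x\|\|x'\|\qquad\text{and}\qquad
\|[x,y]\|\le k\,\xi\,\eta^{-1/2}\|x\|\|y\|\]
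for $x,x'\in L(I_\xi)$ and $y\in L(I_\eta)$.
\end{prop}

\begin{proof}
The commutation relations give $\la a\Omega,v\Omega\ra=\la a,Nv\ra$ for $a\in L$
and $v\in L_+$. Let $u\in L(I_\xi)$ and $v\in L(I_\eta)$. Then
$[u^*,v]\in L_-+L_0$ and $[u,u^*]\in L_0$, so
\[u^*uv\Omega=\la u,Nv\ra\,u\Omega+\la u,Nu\ra\,v\Omega-[[u,u^*],v]\Omega.\]
Therefore
\begin{equation}\label{eq:two}
\|uv\Omega\|^2=|\la u,Nv\ra|^2+\la u,Nu\ra\la v,Nv\ra-\la[Nv,v^*],[u,u^*]\ra.
\end{equation}

Let $\|x\|=\|y\|=1$, and put
\[X=\{\alpha_\mu x:\|\mu\|\le1\},\qquad Y=\{\alpha_\mu y:\|\mu\|\le1\}.\]
These are absolutely convex subsets of the unit balls of $L(I_\xi)$ and
$L(I_\eta)$. By (P) or (G), the bracket is bounded on $X\times X^*$ and on
$X\times Y$. We also have
\[(N-\xi)X\subseteq\delta X\qquad\text{and}\qquad(N-\eta)Y\subseteq\delta Y.\]
This is trivial in case (P). In case (G) it follows from the interpolation
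formula behind Bernstein's inequality \cite[Ch.~11]{Boa54}: there is a measure
of norm $\delta$ whose Fourier transform equals $s$ for $|s|\le\delta$.

Let $m=\sup\{\|[u,u'^*]\|:u,u'\in X\}$. By \eqref{eq:pol} we have
$m\le4\sup_{u\in X}\|[u,u^*]\|$. For $u=v\in X$, positivity of \eqref{eq:two}
gives
\[\xi\|[u,u^*]\|^2-\delta m^2\le2\la u,Nu\ra^2\le3\xi^2.\]
Since $\delta\le\xi/100$, we get $(\frac1{16}-\frac1{100})m^2\le3\xi$, so
$m\le8\sqrt\xi$. In particular $\|[x,x^*]\|\le8\sqrt\xi$, and \eqref{eq:pol}
gives the first estimate.

Inserting the first estimate into \eqref{eq:two} yields
$\|uv\Omega\|^2\le k_1\xi\eta$ for $u\in X$ and $v\in Y$, with an absolute
constant $k_1$. Let $m'$ be the supremum of the norms of the vectors $z=[u,v]$.
Then $\|z\Omega\|^2=\la z,Nz\ra\le3\xi m'^2$ and
\[\la z\Omega,uv\Omega\ra=\la[u^*,z]\Omega,v\Omega\ra=\la z,[u,Nv]\ra.\]
The right hand side has modulus at least $\eta\|z\|^2-\delta m'^2$. Hence
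\[(\eta-\delta)\,m'^2\le\sqrt{3\xi}\;m'\sqrt{k_1\xi\eta},\]
which gives the second estimate.
\end{proof}

\begin{lem}\label{lem:compl}
If $(\g,\alpha)$ has a vacuum representation, then the complexified core is a
dense subalgebra of a locally complete algebra $\overline L$. This algebra
satisfies the same condition {\rm(P)} or {\rm(G)} and has a vacuum
representation.
\end{lem}

\begin{proof}
Let $C=-C$ be a finite union of bands. There is a constant $a_C$ with
\begin{equation}\label{eq:aC}
\|[x,y]\|\le a_C\|x\|\|y\|\qquad\text{for }x\in L(C)+L_0,\ y\in L(C).
\end{equation}
Indeed, a partition of unity reduces this to single bands.
Proposition~\ref{prop:bounds} covers two bands of the same sign, and together
with \eqref{eq:jac} it covers bands of opposite signs. For $x\in L_0$, use the
first estimate and the relation $\la y',[x,y]\ra=\la[y',y^*],x\ra$.

Let $K_C$ be the span of the $L_0$-components of the brackets of elements of
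$L(C)$. It is a $*$-invariant ideal of $L_0$. We bound the action of $L_0$ on it
by an argument of Lax \cite{La54}. Let $w\in L_0$, $y\in K_C$ and
$A=\ad w^*\ad w$. The Leibniz rule and \eqref{eq:aC} give
$\|A^ny\|=O\big((2a_C\|w\|)^{2n}\big)$. As $A$ is symmetric, the sequence
$\|A^ny\|$ is logarithmically convex. Thus $\|Ay\|\le(2a_C\|w\|)^2\|y\|$, and
hence $\|[w,y]\|\le2a_C\|w\|\|y\|$.

So the bracket is bounded on $U_C=L(C)\oplus K_C$, and it maps $U_C\times U_C$
into some $U_{C'}$. The directed union of the $U_C$ is the complexified core.
The bracket extends by continuity to $\overline L=\bigcup_C\overline{U_C}$,
which again satisfies (P), respectively (G). This algebra contains every
$\cH(I)$, and $\overline L_0$ is the union of the closed ideals
$\overline{K_C}$.

By Remark~\ref{rem:phi}, $\phi(x_1\cdots x_n)$ is continuous on
$(\overline{U_C})^n$. So its positivity passes to $\overline L$.
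\end{proof}

\subsection{The classification}

\begin{thm}[Existence of vacuum representations]\label{thm:main}
For a metric Lie algebra $\g$ with a flow $\alpha$ satisfying {\rm(P)} or
{\rm(G)}, the following are equivalent.
\begin{itemize}
\item[\rm(a)] $(\g,\alpha)$ has a vacuum representation.
\item[\rm(b)] The core of $\g$ is standard, and its non-abelian summands are
periodic and integral.
\end{itemize}
In this case, the vacuum representation of the core is the cyclic
subrepresentation generated by $\otimes_j\Omega_j$ in the tensor product of the
vacuum representations of the summands.
\end{thm}

\begin{proof}
(a) $\Rightarrow$ (b): Let $\overline L$ be as in Lemma~\ref{lem:compl}. For a
root vector $e\in\overline L$ of frequency $\xi>0$, we have
$[e,e^*]^\wedge=h-\xi\|e\|^2c$ and $e^*\Omega=h\Omega=0$. The usual $\fsl_2$
calculation gives
\[\|e^n\Omega\|^2=n!\prod_{j=0}^{n-1}\big(\xi\|e\|^2-j\big),\]
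so $\xi\|e\|^2\in\Z$. For $\xi<0$ we apply this to $e^*$. Thus $\overline L$ is
integral.

In case (P), it satisfies \eqref{eq:low} by Proposition~\ref{prop:bounds}. Its
core is dense, so it is standard by Proposition~\ref{prop:dec}. Hence the core
of $\g$ is standard.

Consider a non-abelian summand $\fm$, arising from a long root vector $e$ and
the ideal $J$. A root vector of $\fm_\C$ of non-zero frequency lies in the ideal
$\overline L\cap\cJ$, on which the two brackets agree. So $\fm$ is integral. By
Lemma~\ref{lem:long}(b),(c) and integrality, the spectrum of $N$ on
$\overline L^{(\pm1)}$ and $\overline L^{(\pm2)}$ lies in $(12\|e\|^2)^{-1}\Z$.
These spaces generate $J$, so $\fm$ is periodic.

\smallskip
(b) $\Rightarrow$ (a): On the core we have
$B(y,Nz)=\sum_jB(q_jy,Nq_jz)$. By Remark~\ref{rem:phi}, $\phi$ is therefore the
pointwise limit of the functionals coming from finite tensor products of the
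vacuum modules of the summands. It remains to show that each of these modules is
unitary. This also proves the last assertion of the theorem.

For type (A), the module is the symmetric Fock space over the vectors of
positive frequency, with the scalar product $\la x,Ny\ra$.

For the periodic types (H) and (L), the image of $q_j$ consists of finite sums
of eigenvectors of $N$. We first reduce to finite-dimensional targets. If
$\dim\fk=\infty$, then $\fk\cong\fu_2(\sH)$ for a real, complex or quaternionic
Hilbert space. Its automorphisms are implemented by unitary or antiunitary
operators \cite[Thm.~1.15]{Ne14}, so they commute with the map $x\mapsto xx^*x$
on $\fk_\C$ and with its higher analogs $x\mapsto x(x^*x)^n$.

Let $x\in\fk_\C$ be an eigenvector of the flow in type (H), or of $\varphi$ in
type (L). Then all $x(x^*x)^n$ lie in the same eigenspace. So do the finite rank
operators $x\,1_{(\varepsilon,\infty)}(x^*x)$, which converge to $x$ as
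$\varepsilon\to0$. Finitely many such operators and their adjoints generate the
complexification of an invariant finite-dimensional subalgebra
$\fs\subseteq\fk$. By Remark~\ref{rem:phi} and continuity, it suffices to treat
$\fs_\C$, respectively the twisted polynomial loops in $\fs_\C$. These algebras
inherit integrality.

Such an algebra is an orthogonal sum of invariant ideals. Each of them is
abelian, or is the quotient by its center of a derived Kac--Moody algebra of
finite or affine type. In the latter case it has Chevalley generators
$e_i,e_i^*$ for which the $e_i$ are root vectors of frequencies $\xi_i\ge0$
\cite[Ch.~8]{Ka90}. Our central extension splits in the finite case, and it is
the derived Kac--Moody algebra in the affine case. Its simple coroots are
$[e_i,e_i^*]^\wedge=h_i-\xi_i\|e_i\|^2c$.

So $\phi$ is the vacuum functional of the simple lowest weight module whose
lowest weight has the values $-\xi_i\|e_i\|^2$ on the simple coroots. These are
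non-positive integers, and hence this module is unitary
\cite[Thm.~11.7]{Ka90}.
\end{proof}

\begin{cor}\label{cor:simple}
Let $(\g,\alpha)$ satisfy {\rm(P)} or {\rm(G)}. Suppose that $\g$ is
non-abelian, that $\alpha$ is non-trivial, and that $\{0\}$ and $\g$ are the
only $\alpha$-invariant ideals. If a vacuum representation exists, then $\alpha$
is periodic. Moreover, $\g$ is equivariantly isomorphic to a dense subalgebra of
a simple Hilbert--Lie algebra $\fk$, or of $\cL(\fk,\varphi,T)$ with $\varphi$
of finite order.
\end{cor}

\begin{proof}
The core is $\g$, and every non-zero $q_j$ is injective.
\end{proof}

\begin{ex}
(a) Consider the trigonometric polynomials on the $2$-torus with values in a
compact simple Lie algebra. Consider also the scalar ones of mean zero, with the
Poisson bracket or with the commutator of an irrational rotation algebra. By
Corollary~\ref{cor:simple}, none of these algebras has a vacuum representation
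for an irrational linear flow, at any level.

(b) Let $\fk$ be any metric Lie algebra. If the algebra of polynomial loops in
$\fk$ has a vacuum representation, then the bracket of $\fk$ is bounded, by
Proposition~\ref{prop:bounds}. This excludes the Lie algebra of a
$\mathrm{II}_1$ factor. It also excludes the Poisson algebra of $S^2$, whose
loop algebra is studied in \cite{JW26}.
\end{ex}

\begin{rem}
In \cite[\S6.2]{NR24}, the cocycle and the covariance are given by two different
derivations. Suppose that $\alpha$ and a second flow $\beta$ are simultaneously
diagonalizable on $L$. Consider a $*$-representation of $\widehat L$ with $c=1$,
generated by a unit vector $\Omega$ that is annihilated by all elements of
non-positive $\beta$-frequency. If $x\in L_\xi$ has positive $\beta$-frequency,
then $x^*\Omega=0$ and hence $\|x\Omega\|^2=\xi\|x\|^2$. It follows that
$(L_-+L_0)\Omega=\{0\}$. So this is the vacuum representation of $(\g,\alpha)$,
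and Theorem~\ref{thm:main} applies to it.
\end{rem}

\section{Perspectives}\label{sec:5}

We close with two questions that our methods leave open.

\subsection{Gapless continuous spectrum}

The algebra of Schwartz functions on $\R$ with values in a compact simple Lie
algebra has vacuum representations for the translation flow \cite{Ta11}, but it
is not standard. So the spectral hypothesis in Theorem~\ref{thm:main} cannot be
dropped without enlarging the list. We used it to ensure that
$[W,W^*]\subseteq L_0$ for blocks $W$, and in this example $L_0=\{0\}$.

\begin{prob}
Do Theorems~\ref{thm:schue} and \ref{thm:main} hold without a condition on the
spectrum, once current algebras over the line with Hilbert--Lie targets are
admitted as summands?
\end{prob}

\subsection{Singular cocycles}

Theorem~\ref{thm:main} concerns the cocycle $\la x,Dy\ra$ itself, and not its
algebraic cohomology class. For instance, the Lie algebra of an irrational
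rotation algebra has fermionic representations of positive energy
(cf.\ \cite{KR93}). They come from its action on $L^2(S^1)$, and hence factor
through a restricted unitary Lie algebra.

\begin{prob}
Which metric Lie algebras have the property that all their projective positive
energy representations are built from Fock representations and from
homomorphisms into restricted classical Lie algebras and loop algebras?
\end{prob}

\appendix
\section{Complete Lorentzian Lie algebras}\label{app}

Let $\mathfrak l$ be a real Lie algebra with an invariant Lorentzian form $b$,
having one negative direction. It is \emph{complete} if the orthogonal
complement of a timelike vector is a Hilbert space. The classification of these
algebras is Problem~6.11 in \cite{Ne10b}. The answer is the same as in finite
dimensions \cite[\S II.6]{HHL89}.

\begin{prop}
A complete Lorentzian Lie algebra is the orthogonal sum of a Hilbert--Lie
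algebra with $\R$ or with $\fsl_2(\R)$, or it is the double extension of a
Hilbert--Lie algebra by a bounded skew-symmetric derivation.
\end{prop}

\begin{proof}
The bracket is bounded by the Closed Graph Theorem. The group $\Gamma$ generated
by $e^{\ad\mathfrak l}$ acts on the hyperbolic space of timelike lines. Any
group of isometries of this space fixes a point, fixes a boundary point, or
contains a loxodromic element \cite[\S6.2]{DSU17}.

In the first two cases there is an ideal $\R z$ with $z\ne0$ timelike or
isotropic. Write $[x,z]=\chi(x)z$. Invariance gives $\chi(x)b(z,x)=0$ for all
$x$, so $\chi=0$. If $z$ is timelike, then $\mathfrak l=\R z\oplus z^\perp$. If
$z$ is isotropic, choose an isotropic $d$ with $b(z,d)=1$. Then $\mathfrak l$ is
the double extension of the Hilbert--Lie algebra $z^\perp/\R z$ by the
derivation induced by $\ad d$.

Now let $g\in\Gamma$ be loxodromic. It has isotropic eigenvectors $e_\pm$ with
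eigenvalues $\lambda^{\pm1}$, where $\lambda>1$ and $b(e_+,e_-)=1$. It acts
isometrically on the Hilbert space $V=\{e_+,e_-\}^\perp$. The bounded trilinear
form $b([x,y],z)$ is $g$-invariant, so it vanishes on
$\{e_\pm\}\times V\times V$. With $h=[e_+,e_-]\in V$, it follows that
\[[v,e_\pm]=\pm b(v,h)e_\pm\qquad\text{and}\qquad[v,h]=0
\qquad\text{for }v\in V.\]
If $h=0$, then the vectors $e_\pm$ are central and hence fixed by $g$, which is
false. So $e_+,h,e_-$ span a non-degenerate ideal isomorphic to $\fsl_2(\R)$.
Its orthogonal complement is a Hilbert--Lie algebra.
\end{proof}

\end{document}
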